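\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{example}[para]{Example}
\newtheorem{examples}[para]{Examples}
\theoremstyle{plain}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{corollary}[para]{Corollary}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{proposition}[para]{Proposition}
\newtheorem*{question}{Question}

\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\sto}{\mathrel}{symbolsC}{74}
\renewcommand{\phi}{\varphi}
\newcommand{\lna}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\HA}{\lna{HA}}
\newcommand{\PA}{\lna{PA}}
\newcommand{\RFN}{\lna{RFN}}
\newcommand{\MP}{\lna{M}}
\newcommand{\Hey}{\mathcal{H}}
\newcommand{\Lew}{\mathcal{H}^{\sto}}
\newcommand{\Max}{\operatorname{Max}}
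\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\rt}{\mathrel{\mathbf{rt}}}
\newcommand{\jff}{\quad\text{iff}\quad}
\newcommand{\rfse}[1]{\S~\ref{sec:#1}}

\title{True Arithmetic and the Failure of Pour-El--Kripke\\
for Heyting and Heyting-Lewis Algebras of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sentences of Heyting Arithmetic form a Heyting algebra, which
$\Sigma_1$-preservativity expands to a Heyting-Lewis algebra. Preservativity logic
concerns the equations of this structure. We study its first-order theory, and show
that already the theory of the Heyting reduct is computably isomorphic to true
arithmetic. This answers a question of Beklemishev and Visser, and holds for a wide
class of constructive theories.

For theories in this class with Markov's principle, we define the $\Sigma_1$-sentences,
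and hence the preservativity relation, from the propositional connectives alone. We
deduce that two such theories have elementarily inequivalent Heyting algebras whenever
one proves local $\Sigma_1$-reflection for the other. Without Markov's principle, the
same holds for the Heyting-Lewis algebras. So the Pour-El--Kripke isomorphism theorem
fails constructively, even between theories with the same provably total functions.
\end{abstract}

\section{Introduction}

\noindent
The Lindenbaum algebra of a classical arithmetical theory remembers nothing about that
theory. Pour-El and Kripke \cite{PK67} showed that all consistent recursively enumerable
(r.e.) extensions of Peano Arithmetic \PA\ have computably isomorphic algebras. These are
atomless Boolean algebras, so their first-order theory is decidable. To see more, one adds
an operator for provability. Shavrukov proved that the resulting Magari algebras of \PA\
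and \lna{ZF} are not isomorphic \cite{Sha93}, and that their first-order theories are
undecidable \cite{Sha97}.

Over Heyting Arithmetic \HA, provability is a special case of a binary connective,
\emph{$\Sigma_1$-preservativity} \cite{Vis02,Iem03}, which Litak and Visser \cite{LV18}
identified as a constructive form of Lewis' strict implication $\sto$. De Groot, Litak and
Pattinson \cite{GLP} developed the duality theory of the corresponding
\emph{Heyting-Lewis algebras}, with arithmetic as one of their motivating interpretations.
The algebra behind that interpretation is the Lindenbaum algebra of \HA\
(\rfse{algebras}). Work on it has concentrated on universal statements. The equations of
its Heyting reduct are those of intuitionistic logic by de Jongh's theorem, its
quasi-equations are the admissible rules of that logic \cite{Vis99}, and its equations
with $\Box$ are the subject of \cite{Moj22}. Subalgebras are studied in \cite{JV96}.

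Much less is known about the algebra itself. In their list of open problems, Beklemishev
and Visser \cite{BV06} ask two questions about the Heyting reduct. Is its first-order
theory decidable? And is it isomorphic to the algebra of $\HA+\RFN$, the extension of \HA\
by its own uniform reflection principle?

We answer the first question in \rfse{primes}: the first-order theory is computably
isomorphic to true arithmetic, and so is as complex as it could be
(Thm.~\ref{thm:arithmetic}). The proof applies to every r.e.\ theory that is sufficiently
sound and closed under a familiar realizability rule (\rfse{rules}).

In \rfse{sigma} we ask how much of the modal structure is already present in the Heyting
reduct. In the presence of Markov's principle, a single first-order formula defines the
$\Sigma_1$-sentences (Thm.~\ref{thm:sigma}). Consequently the propositional connectives
determine when one sentence preserves another.

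We apply this to the second question in \rfse{criterion}. If one theory proves local
$\Sigma_1$-reflection for another, then their Heyting-Lewis algebras are not even
elementarily equivalent. With Markov's principle, neither are their Heyting algebras
(Thm.~\ref{thm:main}). In particular the algebras of \HA\ and $\HA+\RFN$ differ as soon as
we add either $\sto$ or a name for one sentence. For the bare Heyting algebras of these
two theories we do not settle the question (\rfse{conclusions}).

\paragraph{Earlier work.}
Our closest predecessors are Shavrukov's theorems above, and Rybakov's proof that free
Heyting algebras have undecidable theories \cite{Ryb85}. The idea of pulling a diagonal
construction back along an isomorphism comes from \cite{Sha93}. The argument there
exploits a gap between the growth rates of provably total functions, whereas ours needs no
such gap (Exm.~\ref{ex:tower}). We recognise standard models by comparing initial segments,
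as is done in degree theory \cite{NSS98}, and our definition of the $\Sigma_1$-sentences
adapts Friedberg's splitting theorem \cite{Frb58}. The two fixed points of \rfse{fixed} are
of well-known kinds.

\section{Theories, Rules and Examples}

\noindent
A \emph{theory} is a consistent r.e.\ extension of \HA\ in intuitionistic predicate logic,
possibly in a larger language. Every theory $T$ comes with a standard provability
predicate $\Box_T$, based on a primitive recursive proof relation.

A \emph{$\Sigma_1$-sentence} has the form $\exists y\,\delta(y)$ with $\delta$ bounded,
and a \emph{witness} for it is a $y$ such that $\delta(y)$. The letters $Q,R,S$ range over
$\Sigma_1$-sentences. Formulae built from primitive recursive predicates by $\wedge$,
$\vee$ and $\exists$ are tacitly put in this form. Let $\True(x)$ be the usual $\Sigma_1$
truth predicate for $\Sigma_1$-sentences. Recall that \HA\ proves every true $S$, and
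proves $S\to\Box_TS$ for every $S$.

\subsection{Axioms and Rules for Theories}\label{sec:rules}

\noindent
We are interested in the following two conditions on a theory $T$.
\begin{enumerate}[leftmargin=1.4cm]
\item[\lna{Snd}] If $T\vdash\neg\neg S$, then $S$ is true.
\item[\lna{Kl}] If $T\vdash\neg b\to c_0\vee c_1$, for sentences $b,c_0,c_1$, then there
are $S_0,S_1$ such that
\[
T\vdash\neg(S_0\wedge S_1)\qquad\text{and}\qquad
T\vdash\neg b\to(S_0\wedge c_0)\vee(S_1\wedge c_1).
\]
\end{enumerate}
The second says that a disjunction proved from a negated hypothesis is decided by a
computation. We also use the primitive recursive form of \emph{Markov's principle}, which
is a single sentence:
\begin{enumerate}[leftmargin=1.4cm]
\item[\MP] $\forall x\,(\neg\neg\True(x)\to\True(x))$.
\end{enumerate}

\begin{definition}
A \emph{Kleene theory} is a theory satisfying \lna{Snd} and \lna{Kl}. A \emph{Markov
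theory} is a Kleene theory that proves \MP. A theory $U$ \emph{reflects} $T$ if
$U\vdash\Box_T\neg\neg S\to\neg\neg S$ for every $\Sigma_1$-sentence $S$.
\end{definition}

\begin{example}\label{ex:theories}
The theory \HA\ is a Kleene theory. So is its extension by any selection of \MP, Extended
Church's Thesis \lna{ECT_0} and transfinite induction $\lna{TI}(\varepsilon_0)$. This
follows from realizability, see Appendix~\ref{app:realizability}. By \cite{KL68},
$\HA+\lna{TI}(\varepsilon_0)$ coincides with $\HA+\RFN$. It reflects \HA. It also reflects
$\HA+\MP$, since \HA\ verifies that $\PA\vdash S$ implies $\HA\vdash\neg\neg S$.
\end{example}

\begin{example}\label{ex:plus}
Let $T$ be a Kleene theory, and let $T^+$ extend it by all sentences
$\Box_T\neg\neg S\to\neg\neg S$. Then $T^+$ is a Kleene theory that reflects $T$. Indeed,
the new axioms are equivalent to negations, so any finitely many of them can be absorbed
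into the hypothesis of \lna{Kl}. Each is either provable in \HA\ or, by \lna{Snd}, follows
from the negation of a false $\Sigma_1$-sentence. So if $T^+\vdash\neg\neg S$, then
$T\vdash\neg\neg(R\vee S)$ for some false $R$, and $S$ is true.
\end{example}

\subsection{Lindenbaum Algebras and the Lewis Arrow}\label{sec:algebras}

\noindent
Let $\Hey(T)$ be the Heyting algebra of sentences of $T$ modulo provable equivalence. We
do not distinguish a sentence from its class, so that $a\leq b$ means $T\vdash a\to b$. An
element $r$ is \emph{regular} if $r=\neg\neg r$.

We say that $a$ \emph{preserves} $b$ if $S\leq a$ implies $S\leq b$ for every
$\Sigma_1$-sentence $S$. Let $a\sto b$ be the arithmetical sentence that expresses this.
The operation $\sto$ respects provable equivalence, and we write $\Lew(T)$ for the
expansion of $\Hey(T)$ by it. Provability is recovered as $\Box_Ta=\top\sto a$.

The algebra $\Lew(\HA)$ is a Heyting-Lewis algebra in the sense of \cite{GLP}, see
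\cite[\S~5]{LV18}. For other theories the disjunction axiom \lna{Di} may fail, in which
case $\Lew(T)$ is an algebra for the flat logic of \cite{GL26}. We use the name
Heyting-Lewis algebra in both cases, as none of our arguments involve \lna{Di}.

\subsection{Two Fixed Points}\label{sec:fixed}

\noindent
The first fixed point is a flexible formula in the style of Mostowski and Kripke
\cite{Mos61,Kri62}. The second is a partially conservative formula in the style of
Guaspari and Solovay \cite{Gua79,Lin97}. Both are proved in Appendix~\ref{app:fixed}.

\begin{lemma}\label{lem:flexible}
Let $T$ be a theory and let $(a_l,b_l)$ be finitely many pairs of sentences, at least one,
with $a_l\not\leq b_l$. There is a $\Sigma_1$-formula $\rho(x)$ without true instances such
that $\HA\vdash\rho(x)\wedge\rho(x')\to x=x'$ and
\[
\rho(\bar n)\wedge a_l\not\leq b_l\qquad\text{for all $n$ and $l$.}
\]
\end{lemma}

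\begin{lemma}\label{lem:generic}
For every theory $T$ there is an arithmetical formula $\gamma(x,y)$ such that
$\HA\vdash\gamma(x,y)\wedge\gamma(x',y')\to x=x'\wedge y=y'$ and, for all $n,k,S,S'$,
\[
\text{if}\quad\gamma(\bar n,\bar k)\wedge S\wedge\neg S'=\bot
\quad\text{then}\quad S\wedge\neg S'=\bot .
\]
In particular, $\gamma(\bar n,\bar k)\neq\bot$.
\end{lemma}

\section{Primes and True Arithmetic}\label{sec:primes}

\noindent
Throughout this section $T$ is a Kleene theory and $\gamma$ is as in
Lem.~\ref{lem:generic}. We show that existential sentences give rise to definable
antichains (\rfse{max}), code relations on these antichains (\rfse{coding}), and then
single out the codes of the standard model (\rfse{standard}).

\subsection{Prime Elements}\label{sec:max}

\begin{definition}
An element $p\neq\bot$ of $\Hey(T)$ is \emph{prime} if $p\leq c_0\vee c_1$ implies
$p\leq c_0$ or $p\leq c_1$. We write $\Max(a)$ for the set of maximal elements among the
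primes below $a$.
\end{definition}

The relation $p\in\Max(a)$ is first-order definable, and $\Max(a)$ is an antichain. The
link between primes and numbers is a theorem of Friedman.

\begin{theorem}[\cite{Fri75}]\label{thm:friedman}
If an r.e.\ extension of \HA\ has the disjunction property and proves an arithmetical
sentence $\exists x\,\phi(x)$, then it proves $\phi(\bar n)$ for some $n$.
\end{theorem}

\begin{lemma}\label{lem:max}
Let $C\subseteq\omega$ be primitive recursive, and let $\phi(x)$ be an arithmetical formula
such that the $\phi(\bar n)$ with $n\in C$ are pairwise incomparable primes. Then
\[
\Max\big(\exists x\,(x\in C\wedge\phi(x))\big)=\{\phi(\bar n)\mid n\in C\}.
\]
Likewise, if $X$ is a finite antichain of primes, then $\Max(\bigvee X)=X$.
\end{lemma}
\begin{proof}
Each $\phi(\bar n)$ with $n\in C$ lies below the existential sentence. If $p$ is any prime
below it, then $T+p$ has the disjunction property. So Thm.~\ref{thm:friedman} gives an $n$
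such that $p$ implies $\bar n\in C\wedge\phi(\bar n)$, and $n\in C$ because $p\neq\bot$.
The first claim follows. For the second, every prime below $\bigvee X$ is below a member
of $X$.
\end{proof}

\begin{lemma}\label{lem:prime}
The following elements are prime:
\begin{enumerate}[label=\textup{\arabic*)}]
\item $\neg R$, for every false $\Sigma_1$-sentence $R$;
\item every regular element above some $\gamma(\bar n,\bar k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be such an element. We first check that $r\leq S$ implies that $S$ is true. In the
first case $T\vdash\neg\neg(R\vee S)$. In the second,
$\gamma(\bar n,\bar k)\wedge\neg S=\bot$, so that $T\vdash\neg\neg S$ by
Lem.~\ref{lem:generic}. Either way \lna{Snd} applies. In particular $r\neq\bot$.

Now suppose $r\leq c_0\vee c_1$. Since $r$ is a negation, \lna{Kl} provides disjoint
$S_0,S_1$ with $r\leq(S_0\wedge c_0)\vee(S_1\wedge c_1)$. Then $r\leq S_0\vee S_1$, so some
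$S_i$ is true. Hence $S_i=\top$ and $S_{1-i}=\bot$, which gives $r\leq c_i$.
\end{proof}

\subsection{Coding Relations}\label{sec:coding}

\noindent
A tuple $\bar c=(t,e_1,\dots,e_k)$ of elements determines a $k$-ary relation on $\Hey(T)$ by
\[
\Rel_{\bar c}(x_1,\dots,x_k)\jff
\text{some $w\in\Max(t)$ satisfies $w\wedge x_i\leq e_i$ for all $i$.}
\]
One may think of $w$ as the name of a tuple, and of $e_i$ as the $i$-th projection. Let
$\PA^-$ be the finitely axiomatised theory of non-negative parts of discretely ordered
rings.

\begin{definition}
A \emph{code} consists of an element $a$ and two quadruples $\bar c_+,\bar c_\times$ such
that $\Rel_{\bar c_+}$ and $\Rel_{\bar c_\times}$, restricted to $\Max(a)$, are the graphs
of the addition and multiplication of a model of $\PA^-$. We identify a code with this
model, and call it \emph{standard} if it is isomorphic to $(\omega,+,\times)$.
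\end{definition}

Being a code is a first-order property. To produce one, put
\begin{equation}\label{eq:u}
u(x):=\neg\neg\exists y\,\gamma(x,y),\qquad
w(y):=\neg\neg\exists x\,\gamma(x,y),\qquad
a_\gamma:=\exists x\,u(x),
\end{equation}
and abbreviate $u_n:=u(\bar n)$ and $w_k:=w(\bar k)$. Equality of numbers is stable under
double negation, so \HA\ proves that at most one number satisfies $u$, and likewise for $w$.

\begin{proposition}\label{prop:code}
There is a standard code with domain $\Max(a_\gamma)$, in which $u_n$ represents $n$.
\end{proposition}
\begin{proof}
The $u_n$ are prime by Lem.~\ref{lem:prime} and pairwise disjoint, hence incomparable. The
same goes for the $w_k$. By Lem.~\ref{lem:max} we have
$\Max(a_\gamma)=\{u_n\mid n\in\omega\}$. Read numbers $k$ as triples
$((k)_1,(k)_2,(k)_3)$, and for $i=1,2,3$ let
\[
e_i:=\forall x\,\forall y\,(\gamma(x,y)\to x=(y)_i).
\]
We claim that $w_k\wedge u_n\leq e_i$ iff $n=(k)_i$. From $w_k\wedge u_n$ and $\gamma(x,y)$
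we can derive $x=\bar n$ and $y=\bar k$, which gives the direction from right to left.
Conversely, if $w_k\wedge u_n\leq e_i$ then $\gamma(\bar n,\bar k)$ implies
$\bar n=(\bar k)_i$, and $\gamma(\bar n,\bar k)\neq\bot$.

For a primitive recursive set $C$ of triples let $t_C:=\exists y\,(y\in C\wedge w(y))$. By
Lem.~\ref{lem:max} and the claim, the relation coded by $(t_C,e_1,e_2,e_3)$ holds of
$(u_l,u_m,u_n)$ iff $(l,m,n)\in C$. Take for $C$ the graphs of $+$ and $\times$.
\end{proof}

\subsection{Recognising Standard Codes}\label{sec:standard}

\noindent
An arbitrary code need not resemble the one just constructed. The next lemma allows us to
compare codes regardless.

\begin{lemma}\label{lem:finite}
Let $x_0,\dots,x_n$ be pairwise incomparable elements, and likewise $x'_0,\dots,x'_n$.
There is a triple $\bar c$ such that, for all $i,j\leq n$, we have
$\Rel_{\bar c}(x_i,x'_j)$ iff $i=j$.
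\end{lemma}
\begin{proof}
Apply Lem.~\ref{lem:flexible} to the pair $(\top,\bot)$ and the pairs $(x_i,x_j)$ and
$(x'_i,x'_j)$ with $i\neq j$. For $l\leq n$ let
$v_l:=\neg\exists x\,(\rho(x)\wedge x\neq\bar l)$. This is prime by Lem.~\ref{lem:prime}. We
have $\bot\neq\rho(\bar l)\leq v_l$, and $\rho(\bar l)\wedge v_j=\bot$ for $j\neq l$. So
the $v_l$ form an antichain. Put
\[
t:=\bigvee_l v_l,\qquad e_1:=\bigvee_l(v_l\wedge x_l),\qquad e_2:=\bigvee_l(v_l\wedge x'_l).
\]
Then $\Max(t)=\{v_0,\dots,v_n\}$ and $v_l\wedge x_l\leq e_1$. If $v_l\wedge x_i\leq e_1$,
then $\rho(\bar l)\wedge x_i\leq\rho(\bar l)\wedge e_1\leq x_l$, so $i=l$ by the choice of
$\rho$. The same holds for $e_2$, and $\bar c=(t,e_1,e_2)$ is as required.
\end{proof}

\begin{proposition}\label{prop:standard}
There is a first-order formula, independent of $T$, that defines the standard codes in
$\Hey(T)$.
\end{proposition}
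\begin{proof}
We claim that a code $M$ is standard iff for every code $M'$ and every $m\in M$ there are
$m'\in M'$ and $\bar c$ such that $\Rel_{\bar c}$ restricts to a bijection between the
intervals $[0,m]$ of $M$ and $[0,m']$ of $M'$.

If $M$ is standard, then $[0,m]$ is finite. Choose $m'$ such that $[0,m']$ has the same
size, and apply Lem.~\ref{lem:finite}. If $M$ is not standard, then some $[0,m]$ is
infinite, and the condition fails for the code $M'$ of Prop.~\ref{prop:code}.
\end{proof}

\begin{theorem}\label{thm:arithmetic}
For every Kleene theory $T$, and in particular for \HA, the first-order theories of
$\Hey(T)$ and of $\Lew(T)$ are computably isomorphic to the theory of $(\omega,+,\times)$.
\end{theorem}
\begin{proof}
By Props.~\ref{prop:code} and~\ref{prop:standard}, an arithmetical sentence $\psi$ is true
iff $\Hey(T)$ satisfies the sentence ``$\psi$ holds in every standard code''. Conversely,
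the operations of $\Lew(T)$ are computable on sentences and its equality is r.e., so the
algebra is interpreted in $(\omega,+,\times)$. This gives one-one reductions in both
directions, and Myhill's isomorphism theorem applies.
\end{proof}

\section{Defining $\Sigma_1$-Sentences}\label{sec:sigma}

\noindent
Call an element of $\Hey(T)$ a \emph{$\Sigma_1$-element} if it contains a
$\Sigma_1$-sentence. We first define these elements in the Heyting algebra of a Markov
theory. We then note that for any theory the Lewis arrow defines enough of them for our
purposes.

\subsection{Splits}

\noindent
Let $T$ be a Markov theory, so that all $\Sigma_1$-elements are regular.

\begin{definition}
A \emph{split} is a pair $(x_0,x_1)$ of elements such that $x_0\wedge x_1=\bot$ and
$x_0\vee x_1$ is regular. A split $(y_0,y_1)$ \emph{extends} it if $x_0\leq y_0$ and
$x_1\leq y_1$.
\end{definition}

\begin{lemma}\label{lem:split}
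Every pair of disjoint $\Sigma_1$-elements is a split, and every split is extended by such
a pair.
\end{lemma}
\begin{proof}
The first claim follows from \MP. If $(x_0,x_1)$ is a split, then $x_0\vee x_1$ is
equivalent to a negation. So \lna{Kl} gives disjoint $S_0,S_1$ with
$x_0\vee x_1\leq(S_0\wedge x_0)\vee(S_1\wedge x_1)$. Taking the meet with $x_i$ yields
$x_i\leq S_i$.
\end{proof}

Thus the algebra sees which pairs can be separated by a computation. To pass from pairs to
single sentences we use an arithmetical version of Friedberg splitting, proved in
Appendix~\ref{app:friedberg}.

\begin{lemma}\label{lem:friedberg}
For every $\Sigma_1$-sentence $S$ there are disjoint $\Sigma_1$-sentences $S_0,S_1$ with
$S=S_0\vee S_1$ such that, for every $\Sigma_1$-sentence $R$ and $i\in\{0,1\}$,
\[
\text{if}\quad R\wedge S_i=\bot\quad\text{then}\quad R\leq S\vee\neg S.
\]
\end{lemma}

\begin{theorem}\label{thm:sigma}
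Let $T$ be a Markov theory. An element $s\in\Hey(T)$ is a $\Sigma_1$-element if and only if
there is a split $(x_0,x_1)$ with $s=x_0\vee x_1$ such that every split $(y_0,y_1)$
extending it satisfies
\[
y_0\vee y_1\leq s\vee\neg s.
\]
\end{theorem}
\begin{proof}
Suppose $s$ is a $\Sigma_1$-element, and let $(x_0,x_1)$ be the pair provided by
Lem.~\ref{lem:friedberg}. Any split $(y_0,y_1)$ extending it is in turn extended by a pair
$(R_0,R_1)$ of disjoint $\Sigma_1$-elements. Then $R_i\wedge x_{1-i}=\bot$, so
$y_i\leq R_i\leq s\vee\neg s$.

Conversely, suppose $(x_0,x_1)$ is as in the statement. Extend it to a pair of disjoint
$\Sigma_1$-elements, with join $R$. Then $s\leq R\leq s\vee\neg s$. Since $R$ is regular,
\lna{Kl} gives disjoint $Q_0,Q_1$ with
\[
R\leq(Q_0\wedge s)\vee(Q_1\wedge\neg s).
\]
Taking the meet with $s$ shows $s\leq Q_0$, and taking the meet with $Q_0$ shows
$R\wedge Q_0\leq s$. Therefore $s=R\wedge Q_0$ is a $\Sigma_1$-element.
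\end{proof}

\begin{corollary}
There is a formula in the language of Heyting algebras that defines the relation ``$a$
preserves $b$'' in $\Hey(T)$, for every Markov theory $T$.
\end{corollary}

\subsection{Boxes}

\noindent
The next lemma is the Friedman-Goldfarb-Harrington theorem (see \cite{Vis05}). Its usual
proof is constructive, and we include it for convenience.

\begin{lemma}\label{lem:fgh}
For every theory $T$, the elements of the form $\top\sto a$ are exactly those of the form
$S\vee\Box_T\bot$.
\end{lemma}
\begin{proof}
The sentence $\Box_Ta$ is $\Sigma_1$ and follows from $\Box_T\bot$. Conversely, given $S$,
let $R$ be a $\Sigma_1$-sentence saying that $S$ has a witness $y$ such that no $p<y$ is a
$T$-proof of $R$. We argue in \HA\ that $\Box_TR\leftrightarrow S\vee\Box_T\bot$.

Clearly $\Box_T\bot$ implies $\Box_TR$. If $y$ is a witness for $S$, then either some $p<y$
proves $R$, or $R$ holds. Both give $\Box_TR$. Now let $p$ be a proof of $R$. Either $S$
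has a witness $\leq p$, or it has none. In the latter case $\Sigma_1$-completeness gives
$\Box_T\neg R$, and hence $\Box_T\bot$.
\end{proof}

\section{A Criterion for Inequivalence}\label{sec:criterion}

\noindent
We now show that these algebras detect reflection. We treat two cases at once.
\begin{itemize}
\item In the \emph{Markov case} we consider the algebras $\Hey(T)$ of Markov theories, and
put $z_T:=\bot$.
\item In the \emph{Lewis case} we consider the algebras $\Lew(T)$ of Kleene theories, and
put $z_T:=\Box_T\bot$.
\end{itemize}
In either case $z_T$ is a false $\Sigma_1$-sentence. Define
\[
[S]:=\neg\neg(S\vee z_T),\qquad
\Sigma(T):=\{[S]\mid S\text{ a $\Sigma_1$-sentence}\}.
\]
By Thm.~\ref{thm:sigma} and Lem.~\ref{lem:fgh}, in each case $\Sigma(T)$ is defined by a
formula that does not depend on $T$. In the poset $\Sigma(T)$ the join of $[S]$ and $[S']$
is $[S\vee S']$. By \lna{Snd} we have $[S]=\top$ iff $S$ is true. A map
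$\Sigma(T)\to\Sigma(U)$ is called \emph{computable} if it is induced by a computable map on
$\Sigma_1$-sentences.

The plan is to show that elementary equivalence yields a computable isomorphism between
these posets, and that reflection rules one out. For the first step we encode sequences by
means of the \emph{atomic} formula
\[
\Val(a,d,e;\tau,s):\qquad a\leq\neg(\tau\wedge d)\vee(e\leftrightarrow s).
\]
Its advantage over the coding of \rfse{primes} is that it defines an r.e.\ relation on
sentences.

Let $u$ and $a_\gamma$ be as in \eqref{eq:u}. By \lna{Snd} we have $\neg z_T\neq\bot$, so we
can take $\rho$ from Lem.~\ref{lem:flexible} for the pair $(\neg z_T,\bot)$. For a
$\Sigma_1$-formula $\eta(x)$ put
\[
d_\rho:=\neg z_T\wedge\forall x\,(\rho(x)\to u(x)),\qquad
e_\eta:=\exists x\,\big(u(x)\wedge\neg\neg(\eta(x)\vee z_T)\big).
\]

\begin{lemma}\label{lem:decode}
For all $n$ and all $s\in\Sigma(T)$, the following are equivalent:
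\begin{enumerate}[label=\textup{\arabic*)}]
\item $s=[\eta(\bar n)]$;
\item $u_n\wedge e_\eta=u_n\wedge s$;
\item $\Val(a_\gamma,d_\rho,e_\eta;[\rho(\bar n)],s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Provably at most one number satisfies $u$, so $u_n\wedge e_\eta=u_n\wedge[\eta(\bar n)]$.

To derive 3) from 1), reason in $T$ and suppose $u(x)$. If $x=\bar n$, then
$e_\eta\leftrightarrow s$. If $x\neq\bar n$, then $\neg u_n$. But
$[\rho(\bar n)]\wedge d_\rho$ implies $\neg\neg\rho(\bar n)$ and hence $\neg\neg u_n$. So
in this case $\neg([\rho(\bar n)]\wedge d_\rho)$.

Next assume 3). The element $u_n\wedge\rho(\bar n)\wedge\neg z_T$ lies below
$[\rho(\bar n)]\wedge d_\rho$, and it is not $\bot$ by Lem.~\ref{lem:generic} and the choice
of $\rho$. So $u_n\not\leq\neg([\rho(\bar n)]\wedge d_\rho)$. Since $u_n$ is a prime below
$a_\gamma$, we get $u_n\leq e_\eta\leftrightarrow s$, which is 2).

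Finally, if $u_n\wedge[S]\leq[S']$ then
$\gamma(\bar n,0)\wedge S\wedge\neg(S'\vee z_T)=\bot$, and Lem.~\ref{lem:generic} gives
$[S]\leq[S']$. Applying this in both directions shows that 2) implies 1).
\end{proof}

\begin{proposition}\label{prop:computable}
In either case, if the algebras of $T$ and $U$ are elementarily equivalent, then there is
an order isomorphism $\Sigma(T)\to\Sigma(U)$ that is computable and has a computable
inverse.
\end{proposition}
\begin{proof}
Let $\Sigma$ stand for $\Sigma(T)$ or $\Sigma(U)$. Define an \emph{enumeration} to be a
standard code $M$, with domain $\Max(a)$, together with elements $d,e_0,e_1,e_2$ such that:
\begin{enumerate}[label=$\mathsf{E}$\arabic*,leftmargin=1.2cm]
\item for each $m\in M$ there is exactly one $\tau(m)\in\Sigma$ with
$m\wedge e_0=m\wedge\tau(m)$;
\item for each $m\in M$, the only $s\in\Sigma$ with $\Val(a,d,e_1;\tau(m),s)$ is
$\tau(m+1)$;
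\item for each $m\in M$ there is exactly one $\sigma(m)\in\Sigma$ with
$\Val(a,d,e_2;\tau(m),\sigma(m))$, and the map $\sigma:M\to\Sigma$ is onto.
\end{enumerate}
By Prop.~\ref{prop:standard} this is a first-order notion.

For any enumeration, identify $M$ with $\omega$ and fix sentences representing the
parameters and $\tau(0)$. Given a representative of $\tau(n)$, we can search through
$\Sigma_1$-sentences and proofs until we find representatives of $\tau(n+1)$ and
$\sigma(n)$. So there is a computable sequence of $\Sigma_1$-sentences $R_n$ with
$\sigma(n)=[R_n]$.

Let $S_n$ be the $\Sigma_1$-sentence with G\"odel number $n$, or $\bot$ if there is none.
In the algebra of $T$, take the code of Prop.~\ref{prop:code} and $d=d_\rho$. Let
$e_0,e_1,e_2$ be the elements $e_\eta$ for $\eta(x)$ equal to $\rho(x)$, $\rho(x+1)$ and
$\True(x)$, respectively. By Lem.~\ref{lem:decode} this is an enumeration, with
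$\tau(n)=[\rho(\bar n)]$ and $\sigma(n)=[S_n]$. Let $W(i,j)$ be an arithmetical formula
expressing that $[S_i]\leq[S_j]$ in $\Sigma(T)$. Then the algebra of $T$ satisfies the
first-order sentence
\begin{center}
``there is an enumeration such that $\sigma(i)\leq\sigma(j)$ iff $M\models W(i,j)$, for all
$i,j\in M$.''
\end{center}
Hence so does the algebra of $U$. If $R_n$ is the computable sequence belonging to such an
enumeration for $U$, then $[S_n]\mapsto[R_n]$ is a computable order isomorphism. To invert
it at $[R]$, search for an $n$ and a $U$-proof of $[R]\leftrightarrow[R_n]$.
\end{proof}

The second step is a diagonal argument. We write $S_0\preceq S_1$ for ``$S_0$ has a witness
$y$ and $S_1$ has none below $y$'', and $S_1\prec S_0$ for ``$S_1$ has a witness $y$ and
$S_0$ has none $\leq y$''. These $\Sigma_1$-sentences exclude each other, and \HA\ proves
that $S_0\vee S_1$ implies their disjunction.

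\begin{proposition}\label{prop:diagonal}
In either case, if $U$ reflects $T$, then no order isomorphism $\Sigma(T)\to\Sigma(U)$ is
computable with a computable inverse.
\end{proposition}
\begin{proof}
Suppose the computable maps $\Phi$ and $\Psi$ on $\Sigma_1$-sentences induce such an
isomorphism and its inverse. Isomorphisms preserve $\top$, so $S$ is true iff $\Phi(S)$ is,
and likewise for $\Psi$.

By the recursion theorem (see Appendix~\ref{app:recursion}) there are $\Sigma_1$-sentences
$S,R_0,R_1$ with the following property. Put
\begin{gather*}
R:=\Phi(S),\qquad S_0:=\Psi(R_0),\qquad S_1:=\Psi(R_1),\qquad
A:=\neg\neg(S_0\vee S_1\vee z_T),\\
B(p):=\text{``$p$ is a $T$-proof of $S\to A$, and $R$ has no witness $\leq p$''},\\
Q:=\text{``$R$ has a witness $y$ such that $B(p)$ fails for all $p<y$''}.
\end{gather*}
Then \HA\ proves
\begin{equation}\label{eq:fix}
S\leftrightarrow\exists p\,B(p),\qquad
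R_0\leftrightarrow Q\vee(S_1\prec S_0),\qquad
R_1\leftrightarrow(S_0\preceq S_1).
\end{equation}

\medskip\noindent
{\it The theory $U$ proves $R\to\neg\neg(R_0\vee R_1)$.}
Reason in $U$ and let $y$ be a witness for $R$. Since $B$ is decidable, we have $Q$ or $S$.
The former gives $R_0$. The latter gives both $\Box_T(S\to A)$ and $\Box_TS$, hence
$\Box_TA$, hence $A$ by reflection. Reflection also gives $\neg\Box_T\bot$, so that
$\neg z_T$. Therefore $\neg\neg(S_0\vee S_1)$, and $\neg\neg(R_0\vee R_1)$ follows
by~\eqref{eq:fix}.

\medskip\noindent
{\it The sentence $S$ is true and $Q$ is false.}
We have just seen that $[R]$ lies below the join of $[R_0]$ and $[R_1]$ in $\Sigma(U)$. So
$[S]$ lies below the join of $[S_0]$ and $[S_1]$ in $\Sigma(T)$. That is, $S\to A$ has a
$T$-proof $p$. If $R$ has no witness $\leq p$, then $B(p)$ holds and $S$ is true. Otherwise
$R=\Phi(S)$ is true, so again $S$ is true. Hence $B(p')$ holds for some $p'$. Every witness
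for $R$ exceeds $p'$, so $Q$ is false.

\medskip\noindent
{\it A contradiction.}
Since $S$ is true, $T$ proves $A$. By \lna{Snd}, one of $S_0,S_1$ is true. If
$S_0\preceq S_1$, then $S_0$ is true, while $R_0$ is false by \eqref{eq:fix}. If
$S_1\prec S_0$, then $S_1$ is true, while $R_1$ is false. Both contradict $S_i=\Psi(R_i)$.
\end{proof}

Combining the two propositions, we obtain the criterion.

\begin{theorem}\label{thm:main}
Let $T$ and $U$ be Kleene theories such that $U$ reflects $T$. Then:
\begin{enumerate}[label=\textup{\arabic*)}]
\item $\Lew(T)$ and $\Lew(U)$ are not elementarily equivalent.
\item If both theories prove \MP, then $\Hey(T)$ and $\Hey(U)$ are not elementarily
equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rfn}
In each of the following pairs, the two structures are not elementarily equivalent:
\begin{enumerate}[label=\textup{\arabic*)}]
\item $\Lew(\HA)$ and $\Lew(\HA+\RFN)$;
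\item $\Hey(\HA+\MP)$ and $\Hey(\HA+\RFN+\MP)$;
\item $\Hey(\HA)$ and $\Hey(\HA+\RFN)$, each expanded by a constant for \MP.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two items follow from Thm.~\ref{thm:main} and Exm.~\ref{ex:theories}. The third
follows from the second, because $\Hey(T+\MP)$ is order isomorphic to the interval
$[\bot,\MP]$ of $\Hey(T)$.
\end{proof}

\begin{example}\label{ex:tower}
Let $T_0=\HA+\MP$ and $T_{n+1}=T_n^+$, as in Exm.~\ref{ex:plus}. Each $T_n$ is a Markov
theory that reflects the earlier ones. So the Heyting algebras $\Hey(T_n)$ have pairwise
distinct first-order theories, whereas the classical closures of the $T_n$ have computably
isomorphic Lindenbaum algebras.

Moreover, all $T_n$ have the same provably total functions. Every theorem of $T_n$ follows
over $T_0$ from $\neg R$ for some false $R$. If $T_0+\neg R\vdash\forall x\exists y\,\delta$
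with $\delta$ bounded, then $T_0\vdash\forall x\,(\exists y\,\delta\vee R)$ by \MP. So
$T_0$ proves that the search for a $y$ which satisfies $\delta$ or witnesses $R$
terminates, and this search computes the same function.
\end{example}

\section{Conclusions and Future Work}\label{sec:conclusions}

\noindent
We have shown that the propositional connectives of a Kleene theory suffice to interpret
true arithmetic. With Markov's principle they also define the $\Sigma_1$-sentences and the
preservativity relation, and they distinguish a theory from its extensions by reflection.
Without it, the Lewis arrow makes the same distinctions.

Our results fall short of the second question of Beklemishev and Visser in its original
form, which remains open:
\begin{question}
Are the Heyting algebras $\Hey(\HA)$ and $\Hey(\HA+\RFN)$ isomorphic?
\end{question}
By Cor.~\ref{cor:rfn}, no isomorphism between them can send \MP\ to \MP. A negative answer
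would therefore follow if one formula defined \MP\ in both. The method of
Thm.~\ref{thm:sigma} is not available in \HA\ itself, where every regular element other
than $\bot$ is prime and all splits are trivial.

Other directions include the quantifier level at which undecidability sets in, and the
exact strength needed in Thm.~\ref{thm:main}. We do not know whether consistency can
replace local reflection there. Finally, we have defined preservativity as a relation. It
would be interesting to know whether the \emph{operation} $\sto$ is definable in the
Heyting algebra of a Markov theory, and whether that algebra has any non-trivial
automorphisms.

\appendix
\section{Appendix}

\noindent
Appendix~\ref{app:realizability} justifies Exm.~\ref{ex:theories}.
Appendices~\ref{app:fixed} and~\ref{app:friedberg} contain the proofs of the three fixed
point lemmas, and Appendix~\ref{app:recursion} spells out the use of the recursion theorem
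in Prop.~\ref{prop:diagonal}.

\subsection{Realizability and the rule \lna{Kl}}\label{app:realizability}

\noindent
Let $T$ be one of the theories of Exm.~\ref{ex:theories}. We use \emph{realizability with
truth}, written $x\rt\phi$, in the form presented in \cite[\S~1]{Tro98}; see also
\cite[\S~3.2]{Tro73}. Its soundness theorem states that for every sentence $\phi$ provable
in $T$ there is a closed term $t$, built using Kleene application, such that $T$ proves that
$t$ is defined and $t\rt\phi$. Moreover, \HA\ proves that $x\rt\phi$ implies $\phi$, and
hence that $\neg b$ implies $0\rt\neg b$.

Suppose $T\vdash\neg b\to c_0\vee c_1$, and let $t$ realize this sentence. Then $T+\neg b$
proves that $t\cdot0$ is defined and realizes $c_0\vee c_1$. Let $S_0$ say that $t\cdot0$
is defined and has first component $0$. Let $S_1$ say that it is defined and has non-zero
first component. These sentences are as required by \lna{Kl}.

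The theories without \lna{ECT_0} are true, so they satisfy \lna{Snd}. Ordinary
realizability translates each of the others into its \lna{ECT_0}-free part, and leaves
sentences $\neg\neg S$ unchanged up to equivalence \cite[\S~3.2]{Tro73}. So they satisfy
\lna{Snd} too.

\subsection{Proofs of Lemmas \ref{lem:flexible} and \ref{lem:generic}}\label{app:fixed}

\begin{proof}[Proof of Lemma \ref{lem:flexible}]
By the recursion theorem, we may let $\rho(x)$ say that the following machine halts with
output $x$. It searches for $n$, $l$ and a $T$-proof of $\rho(\bar n)\wedge a_l\to b_l$,
and outputs the $n$ belonging to the first proof it finds. Then \HA\ proves that there is
at most one output. If the machine halted, having found $n$ and $l$, then $\rho(\bar n)$
would be true, hence provable, and we would get $a_l\leq b_l$. So it does not halt, and
this gives both remaining claims.
\end{proof}

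\begin{proof}[Proof of Lemma \ref{lem:generic}]
We define $\gamma$ by the diagonal lemma. Call $p$ \emph{relevant} if it is a $T$-proof of
a sentence of the form
\[
\neg\big(\gamma(\bar n,\bar k)\wedge S\wedge\neg S'\big).
\]
This is a primitive recursive property, and $p$ determines the data $n_p,k_p,S_p,S'_p$. Call
$p$ \emph{active} if it is relevant and $\True(S_p)\wedge\neg\True(S'_p)$. Let $\gamma(x,y)$
say that there is a least active $p$, and that $x=n_p$ and $y=k_p$. Then \HA\ proves that
at most one pair satisfies $\gamma$.

Let $p$ be relevant. We must show that $T$ refutes $S_p\wedge\neg S'_p$. Reason in $T$ and
assume this sentence, so that $\bar p$ is active. Our goal is a contradiction, so we may use
excluded middle for the finitely many sentences ``$\bar q$ is active'' with $q\leq p$. This
leaves one case for each relevant $q\leq p$, in which $\bar q$ is the least active number.
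In that case $\gamma(\bar n_q,\bar k_q)\wedge S_q\wedge\neg S'_q$ holds. But $q$ is an
actual $T$-proof of the negation of this sentence.

For the last claim, take $S$ true and provable and $S'$ refutable. Then
$S\wedge\neg S'=\top$, and $T$ is consistent.
\end{proof}

\subsection{Proof of Lemma \ref{lem:friedberg}}\label{app:friedberg}

\begin{proof}
By the diagonal lemma, let $S_i$ say that $S$ has a least witness $y$ and $c(y)=i$, where
the primitive recursive function $c$ is defined as follows. Say that $p$ \emph{requests $i$
at $y$} if $p\leq y$ and $p$ is a $T$-proof of $\neg(R\wedge S_i)$, for some
$\Sigma_1$-sentence $R$ with a witness $\leq y$. If some number makes a request at $y$, then
$c(y)$ is the value requested by the least such number. Otherwise $c(y)=0$. Clearly \HA\
proves $\neg(S_0\wedge S_1)$ and $S\leftrightarrow S_0\vee S_1$.

Let $p$ be a $T$-proof of $\neg(R\wedge S_i)$. Reason in $T$, let $x$ be a witness for $R$,
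and put $m=\max(x,\bar p)$. If $S$ has a witness $\leq m$, then $S$ holds. Suppose it has
none. We show $\neg S$. If $S$ holds, it has a least witness $y$, and $y>m$. Then $\bar p$
makes a request at $y$, so the least number to do so is $\bar q$ for one of the finitely
many $q\leq p$. In each of these cases $q$ is an actual $T$-proof of some sentence
$\neg(R'\wedge S_j)$, the sentence $R'$ has a witness $\leq y$, and $c(y)=j$. So
$R'\wedge S_j$ holds, a contradiction. Therefore $T\vdash R\to S\vee\neg S$.
\end{proof}

\subsection{The fixed point in Proposition \ref{prop:diagonal}}\label{app:recursion}

\noindent
The maps $\Phi$ and $\Psi$ need not be provably total, so we explain why \eqref{eq:fix} can
be arranged. The three right-hand sides of \eqref{eq:fix} are $\Sigma_1$-formulae in the
G\"odel numbers of the quadruple $(S,R,S_0,S_1)$. For a machine index $e$, let $S^e$,
$R_0^e$ and $R_1^e$ be the $\Sigma_1$-sentences which say that machine $e$ halts with a
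quadruple as output, and that this quadruple satisfies the first, second and third of these
formulae, respectively. These sentences depend computably on $e$. By the recursion theorem
there is an $e$ whose machine halts with output
\[
\big(S^e,\ \Phi(S^e),\ \Psi(R_0^e),\ \Psi(R_1^e)\big).
\]
That it does so is a true $\Sigma_1$-sentence, so \HA\ proves that this quadruple is the
unique output. Hence $S:=S^e$, $R_0:=R_0^e$ and $R_1:=R_1^e$ satisfy \eqref{eq:fix},
provably in \HA.

\end{document}
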